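\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ab}{\mathbf a}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[The Hilbert function and the width]{On the Hilbert function of the tangent cone of a numerical semigroup ring of given width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a numerical semigroup of width $w$ with smallest generator $a_1$. We prove that the Hilbert function of the tangent cone of $K[H]$ can decrease in degree $k$ only if $a_1/w\leq k<200\sqrt w$, whatever the embedding dimension. Hence it is non-decreasing when $a_1\geq 200\,w^{3/2}$, although the tangent cone may fail to be Cohen--Macaulay for $a_1$ of order $w^2$.

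For each large $w$ we give a single shifted family which shows that both ends of the range for $k$, and the threshold for $a_1$, are optimal up to constant factors.
\end{abstract}

\maketitle

\section*{Introduction}

Given positive integers $a_1<\dots<a_r$ with $r\geq 2$, write $\ab$ for this sequence and $H=\langle\ab\rangle$ for the submonoid of $\NN$ that it generates. As in \cite{HS}, we call $H$ a {\em numerical semigroup} even if the $a_i$ have a common divisor. We put $w=a_r-a_1$. When $\ab$ is the minimal generating set, $w$ is the {\em width} of $H$. The semigroups $H_j=\langle a_1+j,\dots,a_r+j\rangle$, $j\geq 0$, form a {\em shifted family}. The set of all sums of $k$ terms of $\ab$, repetitions allowed, is denoted $k\ab$.

Let $K$ be a field, let $\mm=(t^{a_1},\dots,t^{a_r})\subset K[H]$, and let $G=\gr_\mm K[H]$ be the tangent cone. Its Hilbert function
\[
h_H(k)=\dim_K \mm^k/\mm^{k+1}
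\]
counts the elements of $H$ whose longest factorization has length $k$, so it does not depend on $K$. We say that $h_H$ {\em decreases in degree $k$} if $h_H(k)<h_H(k-1)$.

This cannot happen if $G$ is Cohen--Macaulay. The question of when it does happen goes back to Sally \cite{Sally}. Elias \cite{Elias} proved that it never happens in embedding dimension three, while Herzog and Waldi \cite{HW} found a semigroup with ten generators whose Hilbert function decreases. Oneto, Strazzanti and Tamone \cite{OST} showed that a decrease may occur in arbitrarily large degree, even for symmetric semigroups. Criteria in terms of the Ap\'ery set can be found in \cite{DDM,OT}, and \cite{MS} surveys the open problems.

The width enters through the work of Vu \cite{Vu} and the following theorem.

\begin{Theorem}[Herzog and Stamate {\cite[Theorem 1.4]{HS}}]
\label{thm:HS}
The tangent cone of $K[H_j]$ is Cohen--Macaulay for all $j\gg0$.
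\end{Theorem}

Thus only finitely many semigroups of a given width have a Hilbert function that decreases somewhere. Effective statements on large shifts are given in \cite{JZ} and \cite{Con}. However, the tangent cone can fail to be Cohen--Macaulay when $a_1=w^2-4w+1$, see \S\ref{sub:cm}. So no effective form of Theorem~\ref{thm:HS} can give monotonicity before $a_1$ has order $w^2$.

We show that monotonicity sets in much earlier, and that the width alone bounds the degrees in which it can fail.

\medskip
\noindent
{\bf Theorem~\ref{thm:main}.}
{\it If $h_H$ decreases in degree $k$, then
\[
\frac{a_1}{w}\leq k<200\sqrt w.
\]
In particular, $h_H$ is non-decreasing if $a_1\geq 200\,w^{3/2}$.}

\medskip
Up to constant factors nothing more is true. By Proposition~\ref{prop:sharp}, for every $w\geq 50$ and every $a_1>w$ there is a semigroup with these invariants whose Hilbert function decreases in {\em every} degree $k$ with
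\[
\frac{a_1}{w}+\frac32\leq k\leq\sqrt{\frac w2}-2.
\]
The exponents $1/2$ and $3/2$ remain optimal among semigroups with twelve generators, see \S\ref{sub:twelve}.

The lower bound for $k$ is elementary. The upper bound is deduced from Theorem~\ref{thm:sumset}, which concerns semigroups for which some set $d\ab$ has fewer than $\binom{d+3}{3}$ elements. We restrict $G$ to a generic linear space of codimension two. If the restriction vanishes in degree $k+1$, there is no decrease in degree $k$. If it does not, we show that the curve lies on a toric surface of small degree. The remaining equations of $G$ in degree $k$ then come from at most eight lattice vectors, and they cannot offset the growth of the surface.

Several ingredients are borrowed. The inequality $|k\ab|\leq kw+1$ is also the starting point of the bounds for Betti numbers in \cite{CMS}. The use of Green's restriction theorem to find reductions of powers of ideals is due to Caviglia \cite{Cav}. Lemma~\ref{lemma:two} is in the spirit of the arguments of Puthenpurakal \cite{Put}. Producing a variety from maximal growth of a Hilbert function follows Bigatti, Geramita and Migliore \cite{BGM}. Differentiating with respect to a generic hyperplane is a device of Strano and Green, see \cite{Green}.

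We do not settle whether $h_H$ is non-decreasing for all semigroups with four generators, and the constant $200$ is not claimed to be best possible.

Section~\ref{sec:surface} constructs the surface, Section~\ref{sec:width} contains the proof of the main theorem, and Section~\ref{sec:examples} gives the examples.

\section{A toric surface through the curve}
\label{sec:surface}

Since $h_H$ is independent of the field, we take
\[
K=\QQ(\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r),
\]
where the $\alpha_i$ and $\beta_i$ are indeterminates. In the standard graded ring $S=K[x_1,\dots,x_r]$ we consider the generic linear forms
\[
y=\sum_i\alpha_ix_i,\qquad z=\sum_i\beta_ix_i .
\]
For a graded quotient $T$ of $S$ we set $\overline T=T/(y,z)T$.

Suppose that $T=S/I$ and that $I$ is generated by forms with rational coefficients. Then $y$ avoids all associated primes of $T$ other than the maximal ideal, and $z$ does the same for $T/yT$. Hence the Hilbert polynomial of $\overline T$ is the second difference of that of $T$.

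We need the following special cases of three classical theorems, see \cite[Theorems 4.2.12, 4.2.10 and 4.3.3]{BH}. Part (a) results from applying Green's theorem twice.

\begin{Theorem}
\label{thm:classical}
Let $T=S/I$ be graded and let $d\geq1$.
\begin{enumerate}
\item[{\em (a)}] {\em (Green)} Suppose that $I$ is generated by forms with rational coefficients. If $n\geq2$ and $\dim_KT_d<\binom{d+n}{n}$, then $\dim_K\overline T_d<\binom{d+n-2}{n-2}$.
\item[{\em (b)}] {\em (Macaulay)} If $\dim_KT_d\leq d$, then $\dim_KT_{d+1}\leq\dim_KT_d$.
\item[{\em (c)}] {\em (Gotzmann)} If $\dim_KT_{d+1}=\dim_KT_d\leq d$ and $I$ is generated in degrees at most $d$, then $\dim_KT_i=\dim_KT_d$ for all $i\geq d$.
\end{enumerate}
\end{Theorem}

We regard $G$ as a quotient of $S$, with $x_i$ mapping to the class of $t^{a_i}$ in $\mm/\mm^2$. The next lemma explains the role of $\overline G$.

\begin{Lemma}
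\label{lemma:two}
If $k\geq1$ and $\overline G_{k+1}=0$, then $h_H(k)\geq h_H(k-1)$.
\end{Lemma}

\begin{proof}
We work in $R=K[[H]]$, and keep the names $\mm$, $y$, $z$ for its maximal ideal and for the images of the two forms. By Nakayama's lemma, $\mm^{k+1}=(y,z)\mm^k$. So multiplication by $z$ maps $\mm^k/y\mm^{k-1}$ onto $\mm^{k+1}/y\mm^k$.

As $R$ is a one-dimensional domain, $\ell(\mm^i/y\mm^i)=\ell(R/yR)$ for all $i$. Therefore $\ell(\mm^{i+1}/y\mm^i)=\ell(R/yR)-h_H(i)$. The assertion follows by comparing $i=k-1$ with $i=k$.
\end{proof}

Let $P$ be the kernel of the map $S\to K[s,t]$ with $x_i\mapsto st^{a_i}$, and let $Q=S/P$. Then $\dim_KQ_k=|k\ab|$. The ideal $P$ is generated by homogeneous binomials that vanish in $K[H]$, so $G$ is a quotient of $Q$.

\begin{Proposition}
\label{prop:surface}
Let $d\geq1$. Suppose that $|d\ab|<\binom{d+3}{3}$ and $\overline Q_{2d}\neq0$. Then there are generators $g_1,\dots,g_r$ of the group $\ZZ^3$ and homomorphisms $\deg,\pi\colon\ZZ^3\to\ZZ$ such that the following hold.
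\begin{enumerate}
\item[{\em (a)}] One has $\deg g_i=1$ and $\pi(g_i)=a_i$ for all $i$.
\item[{\em (b)}] Let $M=\NN g_1+\dots+\NN g_r$, and regard $A=K[M]$ as a quotient of $S$. The multiplicity $\eta$ of $A$ is at most $d$, and $\dim_K\overline A_i=\eta$ for all $i\geq 2d$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:classical}, $\dim_K\overline Q_d\leq d$, and $\dim_K\overline Q_i$ is non-increasing for $i\geq d$. Since $\overline Q_{2d}\neq 0$, there is an integer $j$ with $d\leq j<2d$ such that
\[
\dim_K\overline Q_j=\dim_K\overline Q_{j+1}=\eta,\qquad 1\leq\eta\leq d.
\]
Let $P'$ be the ideal generated by the binomials of $P$ of degree at most $j$. The ring $S/(P',y,z)$ surjects onto $\overline Q$ and agrees with it in degree $j$. By parts (b) and (c) of Theorem~\ref{thm:classical}, its components of degree at least $j$ all have dimension $\eta$. Hence $S/P'$ has Krull dimension $3$ and multiplicity $\eta$.

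Choose a prime $\qq\supset P'$ with $\dim S/\qq=3$. We claim that $\qq$ contains no variable. Suppose that $x_l\in\qq$, and choose three variables that are algebraically independent modulo $\qq$. Together with $x_l$ they give $\binom{d+3}{3}>|d\ab|$ monomials of degree $d$, so two of these monomials have the same image in $Q$. After cancelling their common factor we get a binomial in $P'$ in which at most one term involves $x_l$. Setting $x_l=0$ gives a nonzero polynomial in $\qq$ in the three chosen variables, a contradiction.

Let $L\subset\ZZ^r$ be the lattice spanned by the exponent differences of the binomials generating $P'$. Let $L'$ be its saturation, and let $\pp$ be the toric prime ideal of $L'$. Then $P'\subset\pp\subset P$. The lattice ideal
\[
I_L=P':(x_1\cdots x_r)^\infty
\]
satisfies $P'\subset I_L\subset\qq$, by the claim. It follows that
\[
\dim S/\pp=r-\rank L=\dim S/I_L=3.
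\]
In particular, the multiplicity of $S/\pp$ is at most $\eta$, hence at most $j$.

An irreducible projective variety is cut out set-theoretically by forms of degree at most its own degree, see \cite{Mum}. The forms in $\pp$ of degree at most $j$ belong to $P$, hence to $P'$. Therefore $\sqrt{P'}=\pp$. Moreover $P'S_\pp=I_LS_\pp=\pp S_\pp$, because lattice ideals are radical in characteristic zero \cite[Corollary 2.2]{ES}. Thus $A=S/\pp$ has multiplicity exactly $\eta$.

Let $g_i$ be the class of the $i$th unit vector in $\ZZ^r/L'\cong\ZZ^3$. Then $A=K[M]$, and (a) holds because $\pp\subset P$. Finally, the numbers $\dim_K\overline A_i$ for $i\geq j$ are at most $\eta$, they are non-increasing by Macaulay's theorem, and they equal $\eta$ for large $i$. This proves (b).
\end{proof}

For the rest of the section we keep the hypotheses and the notation of Proposition~\ref{prop:surface}. We write $x^u\in K[\ZZ^3]$ for the monomial with exponent $u$, so that $x_i=x^{g_i}$ in $A$. For a subset $U\subset\ZZ^3$ we let $U_i$ be its part of degree $i$. We also put $A'=A/yA$.

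The rings $A'[x_1^{-1}]$ and $\overline A[x_1^{-1}]$ are domains containing $\QQ[M]$. Indeed, solving $y=0$ for $\alpha_1$ and $z=0$ for $\beta_1$ shows that they are localizations of polynomial rings over $\QQ[M][x_1^{-1}]$. They are nonzero, because $\overline A$ has dimension one and $\overline A/x_1\overline A$ has finite length.

The degree zero part $E$ of $\overline A[x_1^{-1}]$ is therefore a domain of dimension $\eta$ over $K$, that is, a field. Dehomogenizing with respect to $x_1$ gives a $K$-algebra map
\[
\rho\colon K[\ZZ^3]\to E,\qquad \rho(x_1)=1,\quad \rho(y)=\rho(z)=0,
\]
which kills no nonzero homogeneous element of $\QQ[M]$. The spaces $\rho(A_i)$ increase with $i$, and they do so strictly until they reach $E$. Hence
\begin{equation}
\label{eq:rho}
\rho(A_i)=E\ \text{ for } i\geq\eta-1,\qquad
\rho\colon\overline A_i\xrightarrow{\ \sim\ }E\ \text{ for } i\geq 2d.
\end{equation}
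We say that $U\subset M$ {\em spans} if the elements $\rho(x^u)$ with $u\in U$ span $E$ over $K$.

\begin{Lemma}
\label{lemma:growth}
{\em (a)} For $k\geq d$ one has $|M_k|-|M_{k-1}|\geq\eta(k-d)$.

{\em (b)} There is an integer $n$ with $2d\leq n\leq 4d$ and $\dim_KA'_n\leq 4\eta d+1$.

{\em (c)} There is an element $c\in M$ of degree $\eta-1$ such that $c+u\in M$ for every point $u\in\ZZ^3$ of the real cone spanned by $M$.
\end{Lemma}

\begin{proof}
Note that $|M_k|-|M_{k-1}|=\dim_KA'_k$.

(a) Let $D$ be the image of $A'$ in $A'[x_1^{-1}]$. It is a graded domain in which $z\neq0$, and $\rho$ factors through $D/zD$. By \eqref{eq:rho},
\[
\dim_KA'_k\geq\dim_KD_k=\sum_{i\leq k}\dim_K(D/zD)_i\geq\eta(k-\eta+2)\geq\eta(k-d).
\]

(b) The convex hull of $g_1,\dots,g_r$ is a lattice polygon of normalized area $\eta$, see \cite[Theorem 4.16]{Stu}. By Pick's formula it has at most $\eta+2$ boundary points, and so
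\[
|M_m|\leq\eta\binom{m+1}{2}+m+1\quad\text{for all } m\geq 0.
\]
Therefore
\[
\sum_{n=2d}^{4d}\dim_KA'_n\leq|M_{4d}|<(2d+1)(4\eta d+2),
\]
which gives (b).

(c) Choose a Noether normalization $N\subset A$ generated by linear forms, and a linear form $\xi$ that generates the fraction field of $A$ over that of $N$. The minimal polynomial $f$ of $\xi$ has degree $\eta$. The nonzero form $f'(\xi)$, of degree $\eta-1$, multiplies the normalization of $A$ into $N[\xi]\subset A$, see \cite[Theorem 12.1.1]{SH}. The conductor of $A$ is spanned by monomials, so it contains a monomial $x^c$ of degree $\eta-1$.
\end{proof}

The point of the following lemma is that its bound does not grow with $i$.

\begin{Lemma}
\label{lemma:small}
Let $i\geq4d$, and let $U\subset M_i$ be a set that does not span. Then the monomials $x^u$ with $u\in U$ generate a subspace $V\subset A'_i$ of dimension at most $5\eta d$.
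\end{Lemma}

\begin{proof}
Take $n$ as in Lemma~\ref{lemma:growth}(b). For $0\leq p\leq i-n$ put
\[
V_p=\{f\in A'_{i-p}: z^pf\in V\},\qquad W_p=\rho(V_p)\subset E.
\]
Let $p<i-n$. By \eqref{eq:rho}, the kernel of $\rho$ on $V_p$ is $zV_{p+1}$. Hence $\dim_KV_p\leq\dim_KW_p+\dim_KV_{p+1}$, and so
\begin{equation}
\label{eq:chain}
\dim_KV\leq\sum_{p<i-n}\dim_KW_p+\dim_KA'_n.
\end{equation}

The derivation $\partial=\partial/\partial\beta_l$ acts on $A$ through the coefficients. It kills $y$ and all monomials, so it acts on $A'$ and preserves $V$. For $f\in V_{p+1}$ we obtain
\[
z^p\bigl((p+1)x_lf+z\,\partial f\bigr)=\partial(z^{p+1}f)\in V.
\]
Thus $\rho(x_l)W_{p+1}\subset W_p$ for all $l$. Taking $l=1$ gives $W_{p+1}\subset W_p$.

If $W_{p+1}=W_p$, this space is stable under all the $\rho(x_l)$, so it is an ideal of the field $E$. It is then zero, because $W_0\neq E$. Consequently the dimensions of the $W_p$ start below $\eta$ and decrease strictly until they vanish. Now \eqref{eq:chain} gives
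\[
\dim_KV\leq\binom{\eta}{2}+4\eta d+1\leq5\eta d.\qedhere
\]
\end{proof}

\section{Hilbert functions of semigroups of bounded width}
\label{sec:width}

We first bound the degree of a decrease in terms of the size of a single sumset.

\begin{Theorem}
\label{thm:sumset}
Suppose that $a_r\leq\frac32a_1$ and that $|d\ab|<\binom{d+3}{3}$ for some $d\geq1$. Then $h_H(k)\geq h_H(k-1)$ for all $k\geq81d$.
\end{Theorem}

\begin{proof}
Fix $k\geq 81d$. By Lemma~\ref{lemma:two} we may assume that $\overline G_{k+1}\neq0$. Then $\overline G_k\neq0$ and $\overline Q_{2d}\neq0$. So Proposition~\ref{prop:surface} applies, and we use the notation of Section~\ref{sec:surface}. The surjection $A\to G$ sends $x^u$ to the class of $t^{\pi(u)}$ in degree $\deg u$.

Let $\Lambda\cong\ZZ^2$ be the kernel of $\pi$. Choose a total order $\succ$ on $\Lambda$, compatible with addition, such that $\deg\lambda>0$ implies $\lambda\succ0$. Put
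\[
J^\lambda=\{u\in M: u+\lambda\in M\},\qquad J=\bigcup_{\lambda\succ0}J^\lambda.
\]
These sets are stable under adding elements of $M$.

For $s\in H$ the set $M\cap\pi^{-1}(s)$ is finite and totally ordered by $\succ$. Its largest element is the only one outside $J$, and the degree of that element is the length of a longest factorization of $s$. Hence
\begin{equation}
\label{eq:count}
h_H(i)=|M_i|-|J_i|\quad\text{for all } i.
\end{equation}
We bound $|J_k|-|J_{k-1}|$ in three steps.

\medskip
\noindent
{\em Step 1. For $\lambda\succ0$ the set $J^\lambda_k$ does not span. Moreover, $J_i=\emptyset$ for $i\leq k-d+1$.}

Put $\theta=1$ if $\deg\lambda>0$, and $\theta=1-x^\lambda$ if $\deg\lambda=0$. For every $u\in J^\lambda$ the form $\theta x^u$ lies in the kernel of $A\to G$. It is nonzero and has rational coefficients, so $\rho(\theta)\neq0$ whenever $J^\lambda\neq\emptyset$. If $J^\lambda_k$ spanned, these forms would span $\overline A_k\cong E$. This would give $\overline G_k=0$, a contradiction.

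Now let $u\in J^\lambda_i$ with $i\leq k-d+1$. Then $J^\lambda_k$ contains $u+M_{k-i}$, and this set spans by \eqref{eq:rho}, since $k-i\geq\eta-1$. This was just excluded.

\medskip
\noindent
{\em Step 2. For $\lambda\succ0$ one has $|J^\lambda_k|-|J^\lambda_{k-1}|\leq10\eta d$.}

The monomials with exponent in $J^\lambda$ form a $K$-basis of the ideal $I=A\cap x^{-\lambda}A$ of $A$. So the difference in question equals $\dim_KI_k/yI_{k-1}$. Consider the map
\[
I_k\to A'_k\oplus A'_{k+\deg\lambda},\qquad f\mapsto(f,\,x^\lambda f).
\]
Its kernel is $yI_{k-1}$. Indeed, if $f=yf_1$ and $x^\lambda f=yf_2$ with $f_1,f_2\in A$, then $x^\lambda f_1=f_2$, so $f_1\in I$.

The set $J^\lambda_k$ does not span. Neither does $\lambda+J^\lambda_k$, because $\rho(x^\lambda)$ is a unit of $E$. By Lemma~\ref{lemma:small}, each component of the map has rank at most $5\eta d$.

\medskip
\noindent
{\em Step 3. There are at most eight vectors $\lambda\succ0$ with $J^\lambda_k\neq\emptyset$.}

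If $u\in J^\lambda_k$, then
\[
(k+\deg\lambda)a_1\leq\pi(u+\lambda)=\pi(u)\leq ka_r,
\]
and hence $\deg\lambda\leq k/2$. It suffices to show that the vectors $\lambda\succeq0$ with $J^\lambda_k\neq\emptyset$, among which is $0$, are pairwise incongruent modulo $3\Lambda$.

Suppose that $\lambda\succ\mu\succeq0$ are two such vectors, and that $\lambda-\mu=3\nu$ with $\nu\in\Lambda$. Then $\nu\succ0$. Choose $u\in J^\lambda_k$ and $v\in J^\mu_k$. The points
\[
p=\frac{u+(v+\mu)}3\qquad\text{and}\qquad p+\nu=\frac{(u+\lambda)+v}{3}
\]
both lie in the real cone spanned by $M$, and $\deg p\leq5k/6$.

Write $p$ as a nonnegative combination of three of the $g_i$, and round the coefficients up. This gives an element $p'\in M$ such that $\deg p'<5k/6+3$ and $p'+\nu$ is a lattice point of the cone. With $c$ as in Lemma~\ref{lemma:growth}(c), we get $p'+c\in J^\nu$ and
\[
\deg(p'+c)<\frac{5k}6+d+2\leq k-d+1.
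\]
This contradicts Step 1.

\medskip
An element of $J^\lambda_k$ that is not in $g_1+J_{k-1}$ is not in $g_1+J^\lambda_{k-1}$ either. So Steps 2 and 3 yield
\[
|J_k|-|J_{k-1}|\leq\sum_{\lambda\succ0}\bigl(|J^\lambda_k|-|J^\lambda_{k-1}|\bigr)\leq80\eta d.
\]
By \eqref{eq:count} and Lemma~\ref{lemma:growth}(a),
\[
h_H(k)-h_H(k-1)\geq\eta(k-d)-80\eta d\geq0.\qedhere
\]
\end{proof}

We can now prove the main result. The sequence $\ab$ is not required to generate $H$ minimally.

\begin{Theorem}
\label{thm:main}
If $h_H$ decreases in degree $k$, then
\[
\frac{a_1}{w}\leq k<200\sqrt w.
\]
In particular, $h_H$ is non-decreasing if $a_1\geq200\,w^{3/2}$.
\end{Theorem}

\begin{proof}
Suppose first that $k<a_1/w$. Then every element of $k\ab$ is smaller than $(k+1)a_1$, so it has no factorization of length greater than $k$. Hence
\[
h_H(k)=|k\ab|\geq|(k-1)\ab|\geq h_H(k-1).
\]

Now let $k\geq200\sqrt w$, and assume that $a_1<2w$. The elements of $H$ counted by $h_H(k+1)$ are pairwise incongruent modulo $a_1$. Therefore
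\[
h_H(k+1)\leq a_1<2w<\binom{k+3}{2}.
\]
Theorem~\ref{thm:classical}(a) gives $\overline G_{k+1}=0$, and Lemma~\ref{lemma:two} applies.

Finally, let $k\geq200\sqrt w$ and $a_1\geq2w$, so that $a_r\leq\frac32a_1$. Put $d=\lfloor\sqrt{6w}\rfloor$. Since $d\ab\subset[da_1,da_r]$ and $d^2+6d+11>6w$, we have
\[
|d\ab|\leq dw+1<\frac{d(d^2+6d+11)}6+1=\binom{d+3}3.
\]
As $81d\leq81\sqrt{6w}<200\sqrt w$, Theorem~\ref{thm:sumset} shows that $h_H$ does not decrease in degree $k$.
\end{proof}

The number $w$ is constant along a shifted family, so we obtain

\begin{Corollary}
\label{cor:shift}
No member of the shifted family $\{H_j\}$ has a Hilbert function that decreases in a degree $k\geq200\sqrt w$. If $a_1+j\geq200\,w^{3/2}$, then $h_{H_j}$ is non-decreasing.
\end{Corollary}

Theorem~\ref{thm:sumset} also covers families of unbounded width.

\begin{Corollary}
\label{cor:progression}
Suppose that $a_r\leq\frac32a_1$, and that all the $a_i$ belong to a set of the form
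\[
\{a+ip+jq: 0\leq i\leq m,\ 0\leq j\leq n\}
\]
with $a,p,q\in\ZZ$ and $m,n\geq1$. Then $h_H(k)\geq h_H(k-1)$ for all $k\geq486\,mn$.
\end{Corollary}

\begin{proof}
For $d=6mn$ one has
\[
|d\ab|\leq(dm+1)(dn+1)\leq \frac{d^3}6+d^2+1<\binom{d+3}{3}.\qedhere
\]
\end{proof}

\section{Examples}
\label{sec:examples}

The first two families below show that the exponents in Theorem~\ref{thm:main} cannot be improved. The third shows that Corollary~\ref{cor:shift} does not come from the Cohen--Macaulay property.

For a finite set $B\subset\NN$ containing $0$, we write $kB$ for the set of sums of $k$ of its elements. Intervals are intervals of integers. If $e>\max B$, then $e+B$ is the minimal generating set of $\langle e+B\rangle$, and this semigroup has width $\max B$.

\begin{Lemma}
\label{lemma:digits}
Let $m\geq2$ and $e\geq m^2$. Suppose that $B\cap[0,m^2-1]=\{0,1,m\}$, and that $k_0B$ contains $[m^2,m^2+e-1]$. Then $H=\langle e+B\rangle$ satisfies
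\[
h_H(k)=e-k-2\qquad\text{for } k_0\leq k\leq m-2.
\]
\end{Lemma}

\begin{proof}
Put $N_k=kB+H$. The exponents of the monomials in $\mm^k$ form the set $ke+N_k$, so $h_H(k)=|N_k\setminus(e+N_{k+1})|$. We have
\[
e+N_k\subset e+N_{k+1}\subset N_k\qquad\text{and}\qquad |N_k\setminus(e+N_k)|=e.
\]
Hence $h_H(k)=e-|N_{k+1}\setminus N_k|$.

For $k\geq k_0$ the set $N_k$ contains every integer $s\geq m^2$. An integer $0\leq s<m^2$ lies in $N_k$ if and only if its digit sum in base $m$ is at most $k$. For $k\leq m-2$, exactly $k+2$ of these integers have digit sum $k+1$.
\end{proof}

\subsection{\em A family with a decrease in every degree of a long range}

Let $w\geq50$, and put
\[
m=\bigl\lfloor\sqrt{w/2}\bigr\rfloor,\qquad B=\{0,1,m\}\cup[m^2,w].
\]

\begin{Proposition}
\label{prop:sharp}
For every $e>w$, the semigroup $H=\langle e+B\rangle$ has smallest generator $e$ and width $w$. Its Hilbert function decreases in every degree $k$ with
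\[
\frac ew+\frac32\leq k\leq\sqrt{\frac w2}-2.
\]
Such a degree exists whenever $e\leq w^{3/2}/\sqrt2-5w$.
\end{Proposition}

\begin{proof}
Since $w\geq2m^2$, consecutive intervals $[jm^2,jw]$, $j\geq 1$, meet. Therefore $iB\supset[m^2,iw]$ for all $i\geq1$.

For $k$ in the stated range we have $k\leq m-2$ and $(k-1)w\geq e+m^2$. So Lemma~\ref{lemma:digits} applies with $k_0=k-1$, and it gives $h_H(k)=h_H(k-1)-1$.

Under the last hypothesis $e/w<m-4$, so the degree $k=m-2$ lies in the range.
\end{proof}

For instance, $w=72$ and $e=73$ give the semigroup
\[
H=\langle73,74,79,109,110,\dots,145\rangle,
\]
whose Hilbert function begins with $1,40,69,68,67$.

\subsection{\em Twelve generators}
\label{sub:twelve}

Let $n\geq3$ and $m=3n$, and put
\[
B=\{0,1,m\}\cup\{m^2+in+jnm: 0\leq i,j\leq2\},\qquad e=(n-1)m^2.
\]
The semigroup $H=\langle e+B\rangle$ has twelve minimal generators and width $w=15n^2+2n$.

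Every $s\in[m^2,m^2+e-1]$ can be written as
\[
s=(m^2+in+jnm)+qm^2+p+p'm
\]
with $0\leq i,j\leq2$, $0\leq q\leq n-2$ and $0\leq p,p'\leq n-1$. Thus $s\in(m-3)B$. By Lemma~\ref{lemma:digits}, the function $h_H$ decreases in degree $k=m-2$.

As $n\to\infty$ one has
\[
\frac{k}{\sqrt w}\to\frac3{\sqrt{15}}\qquad\text{and}\qquad\frac{e}{w^{3/2}}\to\frac{9}{15^{3/2}}.
\]
So both exponents are optimal in embedding dimension twelve.

\subsection{\em The Cohen--Macaulay property comes later}
\label{sub:cm}

Let $w\geq6$ and $e=w^2-4w+1$, and consider $H=\langle e,e+1,e+w\rangle$.

Put $s=(w-3)(e+w)$. A factorization of $s$ of length $w-3+i$ expresses the number $w-1-(i-1)e$ as a sum of $w-3+i$ elements of $\{0,1,w\}$. This is impossible for $i=1$, and for $i\geq2$ the number is negative. Hence the class of $t^s$ in $G_{w-3}$ is nonzero.

On the other hand, $s+e=(w-1)(e+1)$. So this class is annihilated by the class of $t^e$ in $G_1$, which is a parameter of $G$. Therefore $G$ is not Cohen--Macaulay.

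Thus the shift from which all tangent cones of width $w$ are Cohen--Macaulay has order at least $w^2$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}, the shift from which all their Hilbert functions are non-decreasing has order exactly $w^{3/2}$.

\begin{thebibliography}{99}

\bibitem{BGM} A.~Bigatti, A.~V.~Geramita, J.~C.~Migliore, {\em Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. {\bf 346} (1994), 203--235.

\bibitem{BH} W.~Bruns, J.~Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Cav} G.~Caviglia, {\em A hyperplane restriction theorem and applications to reductions of ideals}, Proc. Amer. Math. Soc. Ser. B {\bf 9} (2022).

\bibitem{CMS} G.~Caviglia, A.~Moscariello, A.~Sammartano, {\em Bounds for syzygies of monomial curves}, arXiv:2307.05770.

\bibitem{Con} R.~Conaway, F.~Gotti, J.~Horton, C.~O'Neill, R.~Pelayo, M.~Williams, B.~Wissman, {\em Minimal presentations of shifted numerical monoids}, arXiv:1701.08555.

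\bibitem{DDM} M.~D'Anna, M.~Di Marca, V.~Micale, {\em On the Hilbert function of the tangent cone of a monomial curve}, arXiv:1506.01797.

\bibitem{ES} D.~Eisenbud, B.~Sturmfels, {\em Binomial ideals}, Duke Math. J. {\bf 84} (1996), 1--45.

\bibitem{Elias} J.~Elias, {\em The conjecture of Sally on the Hilbert function for curve singularities}, J. Algebra {\bf 160} (1993), 42--49.

\bibitem{Green} M.~Green, {\em Generic initial ideals}, in: Six lectures on commutative algebra, Progr. Math. {\bf 166}, Birkh\"auser, 1998, 119--186.

\bibitem{HS} J.~Herzog, D.~I.~Stamate, {\em On the defining equations of the tangent cone of a numerical semigroup ring}, J. Algebra {\bf 418} (2014), 8--28.

\bibitem{HW} J.~Herzog, R.~Waldi, {\em A note on the Hilbert function of a one-dimensional Cohen--Macaulay ring}, Manuscripta Math. {\bf 16} (1975), 251--260.

\bibitem{SH} C.~Huneke, I.~Swanson, {\em Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

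\bibitem{JZ} R.~Jafari, S.~Zarzuela Armengou, {\em Homogeneous numerical semigroups}, arXiv:1603.01078.

\bibitem{MS} A.~Moscariello, A.~Sammartano, {\em Open problems on relations of numerical semigroups}, arXiv:2406.00790.

\bibitem{Mum} D.~Mumford, {\em Varieties defined by quadratic equations}, in: Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem{OST} A.~Oneto, F.~Strazzanti, G.~Tamone, {\em One-dimensional Gorenstein local rings with decreasing Hilbert function}, arXiv:1602.00334.

\bibitem{OT} A.~Oneto, G.~Tamone, {\em On semigroup rings with decreasing Hilbert function}, arXiv:1602.00327.

\bibitem{Put} T.~J.~Puthenpurakal, {\em On the monotonicity of Hilbert functions}, Rend. Sem. Mat. Univ. Padova {\bf 141} (2019), 1--8.

\bibitem{Sally} J.~D.~Sally, {\em Numbers of generators of ideals in local rings}, Marcel Dekker, 1978.

\bibitem{Stu} B.~Sturmfels, {\em Gr\"obner bases and convex polytopes}, American Mathematical Society, 1996.

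\bibitem{Vu} T.~Vu, {\em Periodicity of Betti numbers of monomial curves}, J. Algebra {\bf 418} (2014), 66--90.

\end{thebibliography}

\end{document}
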